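\documentclass[draftcls,onecolumn]{IEEEtran}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{cite}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}

\newcommand{\sma}{{\text{\tt sma}}}
\newcommand{\rank}{{\sf rank}}
\newcommand{\wt}{{\sf wt}}
\newcommand{\Tr}{{\sf T}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\Fq}{\mathbb{F}_q}
\newcommand{\E}{\mathcal{E}}
\newcommand{\K}{\bar{\mathcal{E}}}
\newcommand{\Rg}{\mathcal{R}}
\newcommand{\vx}{\mathbf{x}}
\newcommand{\vp}{\mathbf{p}}
\newcommand{\vy}{\mathbf{y}}
\newcommand{\va}{\mathbf{a}}
\newcommand{\vb}{\mathbf{b}}
\newcommand{\vm}{\mathbf{m}}
\newcommand{\mA}{\mathbf{A}}
\newcommand{\mB}{\mathbf{B}}
\newcommand{\mD}{\mathbf{D}}
\newcommand{\mM}{\mathbf{M}}

\begin{document}

\title{Exact Limits on Update Bandwidth\\ for Distributed Storage}
\author{Claude}
\date{Autonomous unpublished manuscript}
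\maketitle

\begin{abstract}
This paper studies the update bandwidth of irregular array codes, a metric introduced by Li, Lin, Chen, Han and Hou, and strengthens their results in five ways. First, their necessary condition for the existence of a code is replaced by a necessary and sufficient one. Second, the smallest redundancy of minimum update bandwidth (MUB) codes, previously known for $k<n-1$ only when $k$ divides every data size, is determined exactly for almost all data sizes, and up to a term bounded in $n$ and $k$ for the rest. Third, we find the smallest update bandwidth of vertical maximum-distance separable (MDS) array codes for all parameters. With $m$ data symbols per node, such a code can be an MUB code if and only if $k\mid m$ or $n\ge 2k$, which disproves a conjecture of Li et al. Fourth, for $k\mid m$, the least update complexity of codes with minimum redundancy and minimum update bandwidth (MR-MUB codes) is shown to be exactly $2(n-k)-(n-1)/k$. Last, we give explicit MR-MUB codes with the optimal repair bandwidth for all $n$ and $k$ and every number of helper nodes, over any field of size at least $n$. The earlier construction required $n-k=2$.
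\end{abstract}

\section{Introduction}

A distributed storage system (DSS) protects its data with an erasure code, so that any $k$ of its $n$ nodes suffice to retrieve everything. The protection costs storage for parity symbols, traffic when a failed node is rebuilt, and both traffic and disk writes when data change. These costs are measured by the code redundancy, the repair bandwidth, the update bandwidth and the update complexity, respectively.

For irregular array codes, in which node $i$ holds $m_i$ data symbols, the minimum redundancy was found by Tosato and Sandell~\cite{tosato}. The limit on the repair bandwidth is due to Dimakis et al.~\cite{dimakis}, and explicit maximum-distance separable (MDS) array codes that meet it are given in \cite{yb1,yb2,svk,ltt}. Codes of least update complexity are studied in \cite{blaum,sandell}, among other works.

The update bandwidth was introduced by Li, Lin, Chen, Han and Hou~\cite{li}. From a necessary condition for the existence of a code, they derived a lower bound $\gamma_{\min}$ on it. Codes that meet the bound are called MUB codes, and MR-MUB codes if their redundancy is also minimum. Assuming $k\mid m_i$ for all $i$, they constructed MUB codes and found their smallest redundancy. They also bounded the update complexity of MR-MUB codes from below, and obtained MR-MUB codes with the optimal repair bandwidth for $n-k=2$. Their paper closes with five open problems, on which we know of no later progress.

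Two examples show what was left undecided. Take $n=10$, $k=4$ and two data symbols per node. A conjecture in \cite{li} predicts that no vertical MDS code with these parameters is an MUB code, but we will see that one exists. Next take $n=14$, $k=10$ and equal data sizes divisible by $10$. The update complexity of an MR-MUB code was known to be at least $4.9$, and it was open whether such a code can be repaired optimally. We will see that the least update complexity is $6.7$, and that optimal repair is possible.

With $r\triangleq n-k$, our results are the following.
\begin{itemize}
\item We characterize the data sizes, parity sizes and node-to-node update traffic that a code can have (Theorem~\ref{th:cut}). The condition of \cite[Thm.~2]{li} turns out not to be sufficient.
\item We show that $\gamma_{\min}$ is attained for all data sizes. We extend the formula of \cite[Thm.~4]{li} for the smallest redundancy of MUB codes from a set of data sizes of density $k^{-n}$ to a superset of density one (Theorem~\ref{th:sma}).
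\item For $n\ge2k$, we show that MR-MUB codes exist for every common data size (Theorem~\ref{th:equal}). For all $n$ and $k$, we determine the smallest update bandwidth of vertical MDS codes (Theorem~\ref{th:vert}).
\item We replace the lower bound $r+\frac{k-1}{k}$ of \cite[Thm.~9]{li} on the update complexity by the exact value $r+\frac{(k-1)(r-1)}{k}$ (Theorem~\ref{th:uc}).
\item We construct MR-MUB codes with the optimal repair bandwidth for all parameters (Theorem~\ref{th:ring}). A second construction has node size $nr^{\lceil n/r\rceil}$ whenever $r\mid n$ or $n>(r-1)^2$ (Theorem~\ref{th:layer}). For $r=2$, this is the node size obtained in \cite{li}. In both constructions a helper reads only the symbols it sends.
\end{itemize}
These results settle the third, fourth and fifth open problems of \cite{li}. The first problem is settled for vertical codes, and the second for almost all data sizes.

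Section~\ref{sec:pre} recalls the model, and Section~\ref{sec:cut} proves the existence criterion. Section~\ref{sec:red} applies it to code redundancy and update bandwidth. Sections~\ref{sec:uc} and~\ref{sec:rep} treat update complexity and repair. Section~\ref{sec:con} lists what remains open.

\section{Preliminary}\label{sec:pre}

\subsection{Definition}

Throughout, $1\le k<n$, $r=n-k$, $[n]=\{1,\dots,n\}$ and $[x]_+=\max\{0,x\}$. The all-one vector is $\one$, and $\wt(\cdot)$ counts the nonzero entries of a vector or matrix. The letter $\E$ always denotes a set of $r$ nodes, and $\K$ denotes the other $k$ nodes. Sums over sets are abbreviated as in $m(S)=\sum_{i\in S}m_i$ and $\gamma(S,T)=\sum_{i\in S}\sum_{j\in T}\gamma_{i,j}$.

\subsection{Irregular array codes and the update model}

We use the model of \cite{li}. Node $j$ stores a data vector $\vx_j\in\Fq^{m_j}$ and a parity vector
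\begin{equation}
\vp_j=\sum_{i\in[n]}\mM_{i,j}\vx_i\in\Fq^{p_j}.
\end{equation}
There are $B=\sum_i m_i>0$ data symbols, and the code redundancy is $R=\sum_jp_j$. The code is an \emph{$(n,k,\vm)$ irregular array code} if any $k$ nodes determine all the data.\footnote{In \cite{li} it is also required that some $k-1$ nodes do not determine the data. We do not impose this in Theorem~\ref{th:cut}. It is automatic for all the optimal codes below: for vertical MDS codes by counting symbols, and for MUB codes because \eqref{eq:gmin} strictly increases when $k$ is replaced by $k-1$.} Equivalently, for every $\E$, the matrix $\mM_\E$ with block $\mM_{i,j}$ in block row $j\in\K$ and block column $i\in\E$ has full column rank. It is a \emph{vertical MDS code} if $m_i=m$ and $p_i=p=rm/k$ for all $i$. This requires $k\mid nm$.

When $\vx_i$ changes by $\Delta\vx_i$, node $i$ sends $\mA_{i,j}\Delta\vx_i$ to node $j$, where $\mM_{i,j}=\mB_{i,j}\mA_{i,j}$. The shortest such message has $\gamma_{i,j}=\rank(\mM_{i,j})$ symbols. The \emph{update bandwidth} and the \emph{update complexity} are
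\begin{equation}
\gamma=\frac1n\sum_{i\ne j}\gamma_{i,j},\qquad \theta=\frac1B\sum_{i\ne j}\wt(\mM_{i,j}).
\end{equation}
By \cite[Thm.~3]{li}, which is rederived in Section~\ref{sec:red}, every code satisfies
\begin{equation}\label{eq:gmin}
\gamma\ge\gamma_{\min}\triangleq\frac1n\sum_{i\in[n]}\Big(m_i+(r-1)\Big\lceil\frac{m_i}{k}\Big\rceil\Big).
\end{equation}
An \emph{MUB code} is a code with $\gamma=\gamma_{\min}$. For given $n$, $k$ and $\vm$, and with the field free to be chosen, $R_{\min}$ is the least redundancy of a code and $R_\sma$ is the least redundancy of an MUB code. An \emph{MR-MUB code} has $\gamma=\gamma_{\min}$ and $R=R_{\min}$.

Two of our constructions rely on the two-stage decoding used in the proof of \cite[Thm.~7]{li}.

\begin{lemma}\label{le:two}
Let $\mM_{i,j}=\mB_{i,j}\mA_{i,j}$ for $i\neq j$. Suppose that for every $\E$,
\begin{enumerate}
\item[(A)] if $i\in\E$ and $\mA_{i,j}\vx=\mathbf 0$ for all $j\in\K$, then $\vx=\mathbf 0$;
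\item[(B)] if $j\in\K$ and $\sum_{i\in\E}\mB_{i,j}\vy_i=\mathbf 0$, then $\vy_i=\mathbf 0$ for all $i\in\E$.
\end{enumerate}
Then any $k$ nodes determine all the data.
\end{lemma}
\begin{proof}
If $(\vx_i)_{i\in\E}$ is in the kernel of $\mM_\E$, then (B) gives $\mA_{i,j}\vx_i=\mathbf 0$ for all $i\in\E$ and $j\in\K$. Now (A) gives $\vx_i=\mathbf 0$.
\end{proof}

\section{Necessary and sufficient condition for the existence of a code}\label{sec:cut}

A \emph{budget} is a family $\Gamma=(\Gamma_{i,j})_{i\ne j}$ of nonnegative integers. A code \emph{meets} it if $\gamma_{i,j}\le\Gamma_{i,j}$ for all $i\ne j$. This section determines which budgets can be met. The proof applies the cut-set argument of network coding~\cite{acly} and the algebraic method of Koetter and M\'edard~\cite{km} to the update model.

\begin{theorem}\label{th:cut}
Given $n$, $k$, $\vm$, parity sizes $p_1,\dots,p_n$ and a budget $\Gamma$, the following are equivalent.
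\begin{enumerate}
\item[(a)] Over some finite field, an $(n,k,\vm)$ irregular array code with these parity sizes meets $\Gamma$.
\item[(b)] For every $\E$, every $S\subseteq\E$ and every $T\subseteq\K$,
\begin{equation}\label{eq:cut}
m(S)\le\Gamma(S,T)+p(\K\setminus T).
\end{equation}
\item[(c)] Every $\E$ admits a \emph{flow}, that is, integers $0\le f_{i,j}\le\Gamma_{i,j}$ for $i\in\E$ and $j\in\K$ with $\sum_jf_{i,j}=m_i$ and $\sum_if_{i,j}\le p_j$.
\end{enumerate}
When they hold, the code exists over every $\Fq$ with $q>\binom{n-2}{k-1}$.
\end{theorem}
\begin{proof}
(a)$\Rightarrow$(b). Start from the all-zero data, and update the nodes of $S$ in a fixed order to arbitrary values. The data vectors in $\K$ stay zero. The final parities in $T$ are determined by the at most $\Gamma(S,T)$ symbols sent to $T$. Hence the content of $\K$ takes at most $q^{\Gamma(S,T)+p(\K\setminus T)}$ values. It must distinguish $q^{m(S)}$ choices of data, which gives \eqref{eq:cut}.

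(b)$\Rightarrow$(c). Join a source to each $i\in\E$ with capacity $m_i$, each $i\in\E$ to each $j\in\K$ with capacity $\Gamma_{i,j}$, and each $j\in\K$ to a sink with capacity $p_j$. The cut with $S\cup T$ on the source side has capacity $m(\E\setminus S)+\Gamma(S,\K\setminus T)+p(T)$. This is at least $m(\E)$ by \eqref{eq:cut} applied to $\K\setminus T$. The integral max-flow min-cut theorem gives the flow.

(c)$\Rightarrow$(a). Put $\mM_{i,i}=\mathbf 0$ and $\mM_{i,j}=\mB_{i,j}\mA_{i,j}$ for $i\neq j$. Here the entries of the $p_j\times\Gamma_{i,j}$ matrices $\mB_{i,j}$ and the $\Gamma_{i,j}\times m_i$ matrices $\mA_{i,j}$ are independent indeterminates over $\Fq$.

Fix $\E$ and its flow. Split the coordinates of each $\vx_i$, $i\in\E$, into parts of sizes $f_{i,j}$, $j\in\K$. Give the parts destined for node $j$ disjoint places in $\vp_j$. The matrix that copies part $(i,j)$ to its place has rank $f_{i,j}\le\Gamma_{i,j}$, so it is a value of $\mB_{i,j}\mA_{i,j}$. For these values $\mM_\E$ is injective. Thus some $m(\E)\times m(\E)$ minor $\Delta_\E$ of $\mM_\E$ is a nonzero polynomial.

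An entry of $\mA_{i,j}$ or $\mB_{i,j}$ enters $\mM_\E$ linearly, with a coefficient matrix of rank at most one. Its degree in $\Delta_\E$ is therefore at most one. Moreover, it occurs only for the $\binom{n-2}{k-1}$ sets $\E$ that contain $i$ but not $j$. So for $q>\binom{n-2}{k-1}$, the nonzero polynomial $\prod_\E\Delta_\E$ has degree less than $q$ in each variable. It is then nonzero at some point over $\Fq$, and that point is the required code.
\end{proof}

{\bf Remark.} The proof of (a)$\Rightarrow$(b) uses only that the new content of a node is determined by its old content and the message it receives. Hence nonlinear codes and update rules cannot meet any further budget.

{\bf Remark.} The conditions of \cite[Thm.~2]{li} are $\Gamma(\{i\},\K)\ge m_i$ for $i\in\E$, and $m(\E)\le\sum_{j\in\K}\min\{p_j,\Gamma(\E,\{j\})\}$. They are strictly weaker than \eqref{eq:cut}. Let $n=6$, $k=3$ and $m_i=p_i=1$, and order the pairs $\{1,2\},\{3,4\},\{5,6\}$ cyclically. Set $\Gamma_{i,j}=0$ if the pair of $j$ follows the pair of $i$, and $\Gamma_{i,j}=1$ otherwise. Each row and column has only two zeros, so both conditions hold. But \eqref{eq:cut} fails for $\E=\{1,2,6\}$, $S=\{1,2\}$ and $T=\{3,4\}$.

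\section{Code redundancy and update bandwidth without divisibility}\label{sec:red}

All codes in this section come from Theorem~\ref{th:cut}, so they exist whenever $q>\binom{n-2}{k-1}$. For the lower bounds we apply \eqref{eq:cut} with $\Gamma_{i,j}=\gamma_{i,j}$, together with the sorting argument from the proof of \cite[Thm.~3]{li}.

\begin{lemma}\label{le:sort}
Let $1\le h\le N$. If any $h$ of $N$ given integers have sum at least $b$, then all $N$ have sum at least $b+(N-h)\lceil b/h\rceil$. If equality holds and $N>h$, then none of them exceeds $\lceil b/h\rceil$.
\end{lemma}
\begin{proof}
The $h$ smallest have sum at least $b$, so each of the others is at least $\lceil b/h\rceil$. In the case of equality, each of the others equals $\lceil b/h\rceil$.
\end{proof}

Taking $S=\{i\}$ and $T=\K$ in \eqref{eq:cut} shows that any $k$ of the numbers $\gamma_{i,j}$, $j\ne i$, have sum at least $m_i$. So Lemma~\ref{le:sort} gives \eqref{eq:gmin}. It also shows that for $r\ge2$, every MUB code has
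\begin{equation}\label{eq:cap}
\gamma_{i,j}\le\lceil m_i/k\rceil\qquad\text{for all }i\ne j.
\end{equation}

\subsection{The smallest code redundancy of MUB codes}

The case $r=1$ is treated in \cite[Thm.~5]{li}, so let $r\ge2$. Order the nodes so that $m_1\ge\dots\ge m_n$, put $m_{n+1}=0$, and define
\[
c_i=\lceil m_i/k\rceil,\qquad w_i=kc_i-m_i,\qquad \bar w=\max_iw_i<k.
\]

\begin{theorem}\label{th:sma}
Let $r\ge2$ and
\begin{equation}\label{eq:L}
L=\frac{n-1}{k}\sum_{i=1}^rm_i+\frac rk\,m_{r+1}-\frac{k-1}{k}\Big((r-1)\sum_{i=1}^rw_i+rw_{r+1}\Big).
\end{equation}
For every $\vm$, MUB codes exist and $L\le R_\sma\le L+r\sum_{i=1}^{r+1}w_i$. Moreover, $R_\sma=L$ whenever
\begin{equation}\label{eq:gap}
m_r-m_{r+1}\ge r\bar w\quad\text{and}\quad m_{r+1}-m_{r+2}\ge rk\bar w.
\end{equation}
\end{theorem}
\begin{proof}
Put $\nu_i=c_i-w_i=m_i-(k-1)c_i$, and put $S_j=[r+1]\setminus\{j\}$ for $j\in[r]$. Since $k\nu_i=m_i-(k-1)w_i$, we have
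\[
L=m([r])+\sum_{j\in[r]}\nu(S_j).
\]

\emph{Step 1: the lower bound.} Consider an MUB code. Taking $S=\E=[r]$ and $T=\emptyset$ in \eqref{eq:cut} gives $\sum_{j>r}p_j\ge m([r])$. For $j\in[r]$, take $S=\E=S_j$ and $T=\K\setminus\{j\}$. With \eqref{eq:cap}, this gives $p_j\ge m(S_j)-(k-1)c(S_j)=\nu(S_j)$. Adding these inequalities yields $R\ge L$.

\emph{Step 2: the upper bound.} Call a budget \emph{tight} if $0\le\Gamma_{i,j}\le c_i$ and $\sum_{j\ne i}(c_i-\Gamma_{i,j})=w_i$ for all $i$. One is obtained by lowering $w_i$ entries of row $i$ from $c_i$ to $c_i-1$ (if $c_i=0$, then $w_i=0$). Row $i$ of a tight budget has sum $m_i+(r-1)c_i$, so a code that meets it is an MUB code.

A tight budget also has $\Gamma(\{i\},\K)\ge kc_i-w_i=m_i$ for $i\in\E$. Thus each $m_i$ can be split among $\K$ within the budget, and each node then receives at most $c(\E)$ units. Therefore
\begin{equation}\label{eq:easy}
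\E\text{ admits a flow if }p_j\ge c(\E)\text{ for all }j\in\K.
\end{equation}
This applies to every $\E$ if $p_j=c(S_j)$ for $j\le r$ and $p_j=c([r])$ for $j>r$. These sizes add up to $L+w([r])+\sum_{j\in[r]}w(S_j)=L+r\,w([r+1])$, and Theorem~\ref{th:cut} supplies the code.

\emph{Step 3: equality under \eqref{eq:gap}.} By Step 2 we may assume $\bar w>0$, and so $k\ge2$. For $i\le r+1$ we have $m_i\ge rk\bar w$, and hence $\nu_i\ge0$. Choose a tight budget in which each row $i\le r+1$ has the entry $\nu_i$ in one column of $[r]\setminus\{i\}$, and $c_i$ elsewhere.

Set $p_j=\nu(S_j)$ for $j\le r$. To define the other sizes, list the data symbols of nodes $1,\dots,r$ node by node, and deal them cyclically to nodes $r+1,\dots,n$. Let $p_j$ be the number that node $j$ receives. Then $R=L$, and $p_j\ge\lfloor m([r])/k\rfloor$ for $j>r$. The dealing is a flow for $\E=[r]$, because node $i$ gives at most $c_i$ symbols to each receiver.

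Now let $\E\ne[r]$. Its largest element is at least $r+1$, so
\[
k\,c(\E)\le m(\E)+r\bar w\le m([r])-(m_r-m_{r+1})+r\bar w\le m([r]).
\]
Hence $c(\E)\le p_j$ for all $j>r$. There are two cases.

If $\E=S_j$ for some $j\in[r]$, let each $i\in\E$ send $\nu_i$ units to node $j$ and $c_i$ units to each of the $k-1$ nodes $r+2,\dots,n$. This is a flow.

Otherwise $\E$ has an element that is at least $r+2$. For $j\in[r]\setminus\E$ we then have $m(\E)\le m(S_j)-(m_{r+1}-m_{r+2})$, and therefore
\[
k\,c(\E)\le m(S_j)-rk\bar w+r\bar w\le m(S_j)-(k-1)w(S_j)=kp_j.
\]
So \eqref{eq:easy} gives a flow. Theorem~\ref{th:cut} now yields an MUB code with $R=L$.
\end{proof}

If $k\mid m_i$ for all $i$, then $\bar w=0$, condition \eqref{eq:gap} holds trivially, and \eqref{eq:L} is the formula of \cite[Thm.~4]{li}. For fixed $n$ and $k$ and large $N$, that case covers a fraction of about $k^{-n}$ of the vectors in $\{0,\dots,N\}^n$. In contrast, \eqref{eq:gap} holds as soon as all entries differ by at least $rk^2$, so it covers a fraction $1-O(1/N)$. For instance, $k=2$ and $\vm=[7\ 7\ 5\ 1]^\Tr$ give $R_\sma=24$, whereas padding the data to even sizes and using \cite{li} costs $30$ parity symbols.

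\subsection{Equal data sizes}

Condition \eqref{eq:gap} excludes the important case $\vm=m\one$ with $k\nmid m$. We handle it with circulant budgets, whose cuts are controlled by the next two lemmas.

\begin{lemma}\label{le:arc}
Let $S,T\subseteq\mathbb Z_N$ be disjoint sets of sizes $s$ and $t$, and let $w\ge0$ be an integer. Call $(i,j)\in S\times T$ an \emph{arc} if $(j-i)\bmod N\in[w]$. For every integer $0\le v\le\min\{s,t\}$, there are at most $(s-v)(t-v)+wv$ arcs.
\end{lemma}
\begin{proof}
We use induction on $v$, for all $N$ at once. The case $v=0$ is clear, so let $v\ge1$. Deleting the points outside $S\cup T$ and renumbering the rest in cyclic order destroys no arc. We may thus assume $N=s+t$. It suffices to find $i\in S$ and $j\in T$ that together lie on at most $w$ arcs, because the induction hypothesis then applies to $S\setminus\{i\}$, $T\setminus\{j\}$ and $v-1$.

If $N\le w+1$, any choice works, since at most $s+t-1$ arcs are involved. Let $N\ge w+2$. The set $S$ is nonempty and proper, so it is not invariant under the shift by $1$. Hence it is not invariant under both the shift by $w$ and the shift by $w+1$. So there are $i\in S$ and $j\in T$ with $j\in\{i+w,i+w+1\}$. Put $I=\{i+1,\dots,i+w\}$. Every arc leaving $i$ ends in $T\cap I$, and every other arc entering $j$ starts in $S\cap I$. Together these are at most $|I|=w$ arcs.
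\end{proof}

For integers $b\ge1$ and $1\le h<n$, let $c=\lceil b/h\rceil$ and $w=hc-b$. The \emph{$(h,b)$-circulant budget} has $\Gamma_{i,j}=c-1$ if $(j-i)\bmod n\in[w]$, and $\Gamma_{i,j}=c$ otherwise. Each of its rows has sum $b+(n-1-h)c$.

\begin{lemma}\label{le:circ}
For the $(h,b)$-circulant budget and disjoint $S,T\subseteq[n]$ of sizes $s$ and $t$:
\begin{enumerate}
\item[(i)] if $s,t\le h$, then $\Gamma(S,T)\ge b(s+t-h)$;
\item[(ii)] if $s\ge h$ and $j\notin S$, then $\Gamma(S,\{j\})$ and $\Gamma(\{j\},S)$ are both at least $sb/h$.
\end{enumerate}
\end{lemma}
\begin{proof}
For (i), we may assume that $v=s+t-h$ is positive. Then $v\le\min\{s,t\}$ and $st=(s-v)(t-v)+vh$. Since $c\ge1$, Lemma~\ref{le:arc} gives
\[
\Gamma(S,T)\ge cst-(s-v)(t-v)-wv\ge v(ch-w)=vb.
\]
For (ii), each row and each column has $w$ lowered entries, and $sc-w\ge sc-sw/h=sb/h$.
\end{proof}

For $\vm=m\one$, any $k$ parity sizes have sum at least $rm$ by \eqref{eq:cut}. Lemma~\ref{le:sort} then gives the bound of \cite{tosato},
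\begin{equation}\label{eq:rmin}
R\ge rm+r\lceil rm/k\rceil.
\end{equation}
When $k\mid nm$, the same lemma shows that the codes attaining \eqref{eq:rmin} are exactly the vertical MDS codes.

\begin{theorem}\label{th:equal}
If $n\ge2k$, then an $(n,k,m\one)$ MR-MUB code exists for every $m\ge1$.
\end{theorem}
\begin{proof}
Take the $(k,m)$-circulant budget, whose row sums equal $\gamma_{\min}$. Let $P=\lceil rm/k\rceil$. Give $P-1$ parity symbols to $kP-rm$ of the nodes, and $P$ to the others. Then \eqref{eq:rmin} holds with equality, and $p(\K)\ge rm$ for every $\E$. Since $r\ge k$, we also have $p_j\ge\lfloor rm/k\rfloor\ge m$ for all $j$. It remains to check \eqref{eq:cut}. Let $s=|S|\le r$ and $t=|T|\le k$.

If $s\le k$, Lemma~\ref{le:circ}(i) shows that the right side of \eqref{eq:cut} is at least $m(s+t-k)+(k-t)m=sm$.

If $s>k$, put $Q=\lceil sm/k\rceil\le P$. Lemma~\ref{le:circ}(ii) gives $\Gamma(S,\{j\})\ge Q$ for all $j\in\K$. If $Q<P$, then $p_j\ge Q$ as well, and the right side is at least $kQ\ge sm$. If $Q=P$, then $\Gamma(S,\{j\})\ge p_j$, and the right side is at least $p(\K)\ge rm\ge sm$.
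\end{proof}

\begin{theorem}\label{th:vert}
Let $k\mid nm$. The smallest update bandwidth of an $(n,k,m\one)$ vertical MDS code is
\begin{equation}\label{eq:vert}
\gamma_{\min}+[2k-n]_+\Big(\Big\lceil\frac mk\Big\rceil-\frac mk\Big).
\end{equation}
In particular, such a code can be an MUB code if and only if $k\mid m$ or $n\ge2k$.
\end{theorem}
\begin{proof}
For $n\ge2k$, the code of Theorem~\ref{th:equal} is vertical MDS and attains $\gamma_{\min}$. So let $r<k$. Put $p=rm/k<m$ and $c=\lceil m/k\rceil=\lceil p/r\rceil$. Then \eqref{eq:vert} equals $p+(k-1)c$.

Taking $S=\E$ and $T=\{j\}$ in \eqref{eq:cut} gives $\gamma(\E,\{j\})\ge rm-(k-1)p=p$. By Lemma~\ref{le:sort}, $\sum_{i\ne j}\gamma_{i,j}\ge p+(k-1)c$ for every $j$. This proves the lower bound.

For the upper bound, take the $(r,p)$-circulant budget, whose row sums are $p+(k-1)c$. With $s=|S|\le r$ and $t=|T|\le k$, condition \eqref{eq:cut} reads
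\[
\Gamma(S,T)\ge tp-(r-s)m.
\]
If $t\le r$, Lemma~\ref{le:circ}(i) gives $\Gamma(S,T)\ge tp-(r-s)p$, which suffices because $p<m$. If $t>r$, Lemma~\ref{le:circ}(ii) applied to the set $T$ gives $\Gamma(S,T)\ge stp/r=tp-(r-s)tp/r$. This suffices because $tp/r\le m$.
\end{proof}

It was conjectured in \cite[Sec.~V-A]{li} that, for $k\nmid n$, a vertical MDS code can be an MUB code only if $k\mid m$. By Theorem~\ref{th:vert}, this is true for $n<2k$ and false in general. A counterexample is $n=10$, $k=4$, $m=2$, for which $p=3$ and $\gamma=\gamma_{\min}=7$.

\section{The exact update complexity of MR-MUB codes}\label{sec:uc}

A matrix of small rank with many nonzero rows and columns has many nonzero entries. This ties the update complexity to the update bandwidth.

\begin{lemma}\label{le:wt}
If $\mM$ has $u$ nonzero rows and $v$ nonzero columns, then $\wt(\mM)+\rank(\mM)\ge u+v$.
\end{lemma}
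\begin{proof}
Form the bipartite graph on the nonzero rows and columns, with one edge for each nonzero entry. If it has $h$ components, then $\wt(\mM)\ge u+v-h$. The components are nonzero blocks on disjoint rows and columns, so $\rank(\mM)\ge h$.
\end{proof}

\begin{theorem}\label{th:uc}
Every $(n,k,m\one)$ vertical MDS code satisfies
\begin{equation}\label{eq:trade}
\theta+\frac\gamma m\ge2r.
\end{equation}
If $k\mid m$ and $q\ge n-1$, then the least update complexity of an $(n,k,m\one)$ MR-MUB code over $\Fq$ is
\begin{equation}\label{eq:theta}
2r-\frac{n-1}{k}=r+\frac{(k-1)(r-1)}{k}.
\end{equation}
\end{theorem}
\begin{proof}
We begin with a node-by-node form of the row and column counts for lowest density codes \cite{blaum,sandell}. Each $\mM_\E$ is square and invertible, so it has no zero row and no zero column.

Fix a data symbol of node $i$. Its column vanishes in at most $k-1$ of the matrices $\mM_{i,j}$, $j\ne i$, since otherwise $k$ such nodes $j$ could be taken as $\K$. So the column is nonzero in at least $r$ of them. Likewise, the row of a parity symbol of node $j$ vanishes in at most $r-1$ of the matrices $\mM_{i,j}$, $i\ne j$, and is nonzero in at least $k$ of them. In total there are at least $rnm$ nonzero columns and at least $knp=rnm$ nonzero rows. Summing Lemma~\ref{le:wt} over all $i\ne j$ gives $nm\theta+n\gamma\ge2rnm$, which is \eqref{eq:trade}.

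For $k\mid m$, an MR-MUB code is vertical MDS and has $\gamma=(n-1)m/k$. Hence \eqref{eq:theta} is a lower bound.

To attain it, we choose the two component codes in the construction of \cite[Sec.~V-B]{li} so that their dense columns never meet. By taking $m/k$ copies, we may assume $m=k$. Systematic Reed--Solomon generator matrices provide
\begin{itemize}
\item $\va_1,\dots,\va_{n-1}\in\Fq^k$, any $k$ of them independent, with $\va_1,\dots,\va_k$ the unit vectors;
\item $\vb_1,\dots,\vb_{n-1}\in\Fq^r$, any $r$ of them independent, with $\vb_k,\dots,\vb_{n-1}$ the unit vectors.
\end{itemize}
Put $\mM_{i,i}=\mathbf 0$ and $\mM_{i,j}=\vb_e\va_e^\Tr$ for $e=(j-i)\bmod n\neq0$. By Lemma~\ref{le:two} this is a vertical MDS code, and $\gamma=n-1=\gamma_{\min}$. The weight of $\vb_e\va_e^\Tr$ is at most $r$ for $e<k$, is $1$ for $e=k$, and is at most $k$ for $e>k$. Therefore $k\theta\le(k-1)r+1+(r-1)k=2kr-(n-1)$.
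\end{proof}

Thus the value $r+\frac{k-1}{k}$ in \cite[Thm.~9]{li} is attained for $r=2$, and is not attained for $r\ge3$ and $k\ge2$.

\section{MR-MUB codes with the optimal repair bandwidth for all parameters}\label{sec:rep}

Consider an MDS array code with $\alpha$ symbols per node. Repairing a node from $d$ helpers, $k\le d\le n-1$, requires downloading at least $d\alpha/(d-k+1)$ symbols~\cite{dimakis}. We say that the code has \emph{optimal repair from $d$ helpers} if every node can be rebuilt from any $d$ others, each of which sends $\alpha/(d-k+1)$ of its stored symbols unchanged. By linearity, it suffices to show that the failed node is zero whenever all the symbols sent are zero.

The codes below have $m=k\ell$, $p=r\ell$ and $\rank(\mM_{i,j})\le\ell$ for $i\ne j$, for some $\ell$. By \eqref{eq:gmin} and \eqref{eq:rmin}, they are MR-MUB codes as soon as any $k$ nodes determine the data.

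\subsection{Construction for any number of helpers}

The repair mechanism here is that of the optimal-access codes of Ye and Barg~\cite{yb1}, written in terms of a polynomial ring. The new step is the encoding rule \eqref{eq:ring}, which keeps this mechanism and forces every $\mM_{i,j}$ to have the least possible rank.

Fix $s\ge1$ and distinct $\lambda_1,\dots,\lambda_n\in\Fq$, and let
\[
\Rg=\Fq[Z_1,\dots,Z_n]/(Z_1^s-\lambda_1,\dots,Z_n^s-\lambda_n).
\]
An element of $\Rg$ is stored as its $\ell=s^n$ coefficients on the monomials with all exponents below $s$. For $i\ne j$, the element $Z_i-Z_j$ divides $Z_i^s-Z_j^s=\lambda_i-\lambda_j$. It is therefore a unit, and its inverse involves only $Z_i$ and $Z_j$. Hence the Vandermonde matrix $\mathbf V=[Z_j^e]_{0\le e<n,\,j\in[n]}$ is invertible over $\Rg$.

Node $j$ stores the data $x_{j,0},\dots,x_{j,k-1}\in\Rg$ and the parities
\begin{equation}\label{eq:ring}
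p_{j,u}=\sum_{i\in[n]}Z_i^u\,y_{i,j}\quad(0\le u<r),\qquad\text{where}\quad y_{i,j}=\sum_{v=0}^{k-1}(\mathbf V^{-1})_{j,r+v}\,x_{i,v}.
\end{equation}
Node $i$ affects node $j$ only through the single element $y_{i,j}$, so $\rank(\mM_{i,j})\le\ell$. As $\Rg$ is commutative, multiplying by $\mathbf V$ gives, for $0\le u<r$,
\begin{align}
\sum_{j\in[n]}Z_j^e\,p_{j,u}&=0&&(0\le e<r),\label{eq:pc1}\\
\sum_{j\in[n]}Z_j^{r+v}p_{j,u}&=\sum_{i\in[n]}Z_i^u\,x_{i,v}&&(0\le v<k).\label{eq:pc2}
\end{align}

Let $f$ be the failed node, and let $H\not\ni f$ be a set of $d\ge k$ helpers. Suppose that $\sigma=d-k+1$ divides $s$. Let $W\subseteq\Rg$ be the span of the monomials whose exponent of $Z_f$ is not congruent to $-1$ modulo $\sigma$. It has codimension $\ell/\sigma$.

\begin{lemma}\label{le:ring}
Let $\xi_1,\dots,\xi_n\in\Rg$. If $\xi_j\in W$ for $j\in H$ and $\sum_jZ_j^e\xi_j\in W$ for $0\le e<r$, then $\xi_f=0$ and $\xi_j\in W$ for all $j$.
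\end{lemma}
\begin{proof}
Let $\Rg_f$ be the $\Fq$-subalgebra generated by the $Z_i$ with $i\ne f$. Then $\Rg_fW\subseteq W$. Hence
\begin{equation}\label{eq:Q}
\sum_{j\notin H}Q(Z_j)\xi_j\in W\qquad\text{for all }Q\in\Rg_f[X]\text{ with }\deg Q<r.
\end{equation}
Let $J=[n]\setminus(H\cup\{f\})$ and $P(X)=\prod_{j\in J}(X-Z_j)$, so that $\deg P=r-\sigma$. Put $\zeta=P(Z_f)\xi_f$. Taking $Q=X^eP$ in \eqref{eq:Q} gives $Z_f^e\zeta\in W$ for $0\le e<\sigma$.

Consider a monomial $\mu$ in which $Z_f$ has exponent $a<s$. Choose $0\le e<\sigma$ with $a+e\equiv-1\pmod\sigma$. Then $a+e<s$, because $\sigma\mid s$. So the coefficient of $\mu$ in $\zeta$ equals the coefficient of $Z_f^e\mu$ in $Z_f^e\zeta$, which is zero. Thus $\zeta=0$, and $\xi_f=0$ because $P(Z_f)$ is a unit.

Finally, for $j\in J$, take $Q=P/(X-Z_j)$ in \eqref{eq:Q}. This gives $Q(Z_j)\xi_j\in W$, and $Q(Z_j)$ is a unit of $\Rg_f$.
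\end{proof}

\begin{theorem}\label{th:ring}
For all $1\le k<n$, $s\ge1$ and $q\ge n$, equation \eqref{eq:ring} defines an $(n,k,ks^n\one)$ MR-MUB code over $\Fq$. It has optimal repair from $d$ helpers for every $k\le d\le n-1$ with $(d-k+1)\mid s$. In particular, $s=r$ serves $d=n-1$, and $s=\mathrm{lcm}(1,\dots,r)$ serves all $d$ at once.
\end{theorem}
\begin{proof}
From each element it stores, a helper sends the coefficients of the monomials outside $W$. This is a fraction $1/\sigma$ of its symbols. Suppose all of them are zero, so that every element stored in $H$ lies in $W$.

For each $u$, equation \eqref{eq:pc1} and Lemma~\ref{le:ring} give $p_{f,u}=0$ and $p_{j,u}\in W$ for all $j$. The left side of \eqref{eq:pc2} therefore lies in $W$. For each $v$, Lemma~\ref{le:ring} now applies to $x_{1,v},\dots,x_{n,v}$ and gives $x_{f,v}=0$. This proves the repair property.

The case $d=k$, where $\sigma=1$, shows that any $k$ nodes determine every other node. Hence the code is an MR-MUB code.
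\end{proof}

\subsection{Construction with a smaller node size}

For $d=n-1$, we now reduce $\ell$ from $r^n$ to $r^{\lceil n/r\rceil}$. The layers, the pairwise coupling and the sequential decoding come from the coupled-layer codes of \cite{yb2,svk,ltt}. In \cite{li} the coupling is applied to a whole code, and it is shown to preserve the update bandwidth for $r=2$. Here it is applied to the factors $\mA_{i,j}$ and $\mB_{i,j}$ separately, so the rank bound holds for every $r$. When $r\nmid n$, the missing partners are replaced by piggybacks, in the spirit of \cite{piggy}.

Let $r\ge2$, $t=\lceil n/r\rceil$ and $\delta=rt-n$, and assume $\delta<t$. This holds if $r\mid n$. It also holds if $n>(r-1)^2$: either $t\ge r>\delta$, or $(r-1)t\le(r-1)^2<n$.

A \emph{position} is a pair $j=(g,u)\in[t]\times[r]$, and $g(j)=g$ is its \emph{group}. The positions $(t,1),\dots,(t,\delta)$ are \emph{vacant}, and the other $n$ positions are the nodes. A \emph{layer} is a vector $z\in[r]^t$. We write $z[g{\to}v]$ for $z$ with its $g$-th entry replaced by $v$. The position $(g,u)$ is \emph{marked} in $z$ if $z_g=u$.

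A \emph{cell} is a pair $(j,z)$ of a node $j=(g,u)$ and a layer. Cells are of three kinds.
\begin{itemize}
\item It is \emph{paired} if $j$ is not marked in $z$ and $j'=(g,z_g)$ is a node. It then \emph{points to} the cell $(j',z[g{\to}u])$, which is paired and points back.
\item It is \emph{loaded} if $j$ is marked in $z$, $g\le\delta$, and $j'=(t,z_t)$ is a node. It then points to the cell $(j',z[t{\to}g])$.
\item Otherwise it is \emph{plain}. In particular, a cell of group $t$ is plain when $z_t\le\delta$, so a loaded cell points to a plain one.
\end{itemize}

Let $q\ge rt$, and fix $\eta\in\Fq\setminus\{0,1,-1\}$, which is possible since $rt\ge4$. From Vandermonde matrices, choose $\va_j\in\Fq^k$ and $\vb_j\in\Fq^r$ for all positions $j$, so that any $k$ of the $\va_j$ and any $r$ of the $\vb_j$ are independent. Node $j$ stores $\vx_j(z)\in\Fq^k$ and $\vp_j(z)\in\Fq^r$ for each of the $\ell=r^t$ layers. For $\vx:[r]^t\to\Fq^k$ and $\vy:[r]^t\to\Fq$, define
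\begin{align}
(\mA_j\vx)(z)&=\va_j^\Tr\vx(z)+\eta\,\va_{j'}^\Tr\vx(z'),\label{eq:A}\\
(\mB_{i,j}\vy)(z)&=\vb_i\,\vy(z)+\eta\sum_{v\ne u}\vb_{(g,v)}\,\vy(z[g{\to}v])&&\text{for }i=(g,u),\label{eq:B}\\
(\mD_j\vx)(z)&=\eta^2\sum_{v\ne u}\vb_{(g,v)}\,\va_{j'}^\Tr\vx(z'[g{\to}v])&&\text{for }j=(g,u).\label{eq:D}
\end{align}
Here $(j',z')$ is the cell to which $(j,z)$ points, and the following conventions apply. The second term of \eqref{eq:A} is omitted if $(j,z)$ is plain. The second term of \eqref{eq:B}, called the \emph{tail}, is present exactly when $i$ is marked in $z$ and $g(i)\ne g(j)$. The right side of \eqref{eq:D} is replaced by zero unless $(j,z)$ is loaded. The code is
\begin{equation}\label{eq:layer}
\vp_j=\sum_{i}\mB_{i,j}\vy_{i,j}+\mD_j\vx_j,\qquad \vy_{i,j}=\mA_j\vx_i,
\end{equation}
where $i$ runs over all nodes, including $j$. Clearly $\rank(\mM_{i,j})\le\ell$ for $i\ne j$.

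\begin{lemma}\label{le:mds}
Any $k$ nodes of the code \eqref{eq:layer} determine all the data.
\end{lemma}
\begin{proof}
We check the two conditions of Lemma~\ref{le:two}. Since $\eta^2\ne1$, for $X,Y\in\Fq$ we have
\begin{equation}\label{eq:pair}
X+\eta Y=Y+\eta X=0\quad\Longrightarrow\quad X=Y=0.
\end{equation}

(A) Suppose $\mA_j\vx=\mathbf 0$ for all $j\in\K$. Give weight $0$ to the vacant positions, weight $1$ to the nodes of $\K$, and weight $2$ to the nodes of $\E$. The weight of a layer is the total weight of its marked positions. We show $\vx(z)=\mathbf 0$ by induction on this weight.

Let $j\in\K$. If $(j,z)$ is plain, then $\va_j^\Tr\vx(z)=0$. If it is paired with a cell of a node in $\K$, the same follows from \eqref{eq:pair}. In the remaining cases it points to a lighter layer $z'$, so $\vx(z')=\mathbf 0$ and again $\va_j^\Tr\vx(z)=0$. These $k$ equations give $\vx(z)=\mathbf 0$.

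(B) Suppose $\sum_{i\in\E}\mB_{i,j}\vy_i=\mathbf 0$, and put $\vy_i=\mathbf 0$ for all positions $i\notin\E$. For a position $i=(g,u)$ that is not marked in $z$ and has $g\ne g(j)$, let
\[
U_i(z)=\vy_i(z)+\eta\,\vy_{i'}(z'),\qquad i'=(g,z_g),\quad z'=z[g{\to}u].
\]
In all other cases let $U_i(z)=\vy_i(z)$. By \eqref{eq:B}, the hypothesis says that $\sum_i\vb_iU_i(z)=\mathbf 0$ for every $z$, where $i$ runs over all positions.

We show that all $U_i(z)$ vanish, by induction on the number of nodes of $\E$ marked in $z$. For $i\notin\E$, the value $U_i(z)$ is either zero or $\eta\,\vy_{i'}(z')$ with $i'\in\E$. In the latter case $z'$ marks fewer nodes of $\E$ than $z$ does, so
\[
0=U_{i'}(z')=\vy_{i'}(z')+\eta\,\vy_i(z)=\vy_{i'}(z').
\]
Thus $U_i(z)=0$ for $i\notin\E$. The independence of the $\vb_i$, $i\in\E$, gives the same for $i\in\E$. Finally, \eqref{eq:pair} shows that all $\vy_i$ vanish.
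\end{proof}

\begin{theorem}\label{th:layer}
Let $r\ge2$, $t=\lceil n/r\rceil$ and $q\ge rt$. Suppose $rt-n<t$, as is the case when $r\mid n$ or $n>(r-1)^2$. Then \eqref{eq:layer} defines an $(n,k,kr^t\one)$ MR-MUB code over $\Fq$, of node size $nr^t$, with optimal repair from $n-1$ helpers.
\end{theorem}
\begin{proof}
By Lemma~\ref{le:mds}, only the repair property remains. Let $f=(h,u)$ be the failed node, and let $\Omega=\{z:z_h=u\}$. Each node $j\ne f$ sends $\vx_j(z)$ and $\vp_j(z)$ for $z\in\Omega$, which is a fraction $1/r$ of its symbols. Suppose all of them are zero.

Call a cell $(j,z)$ with $z\in\Omega$ \emph{outgoing} if it points to a layer outside $\Omega$. The outgoing cells of layer $z$ belong to the nodes $j\ne f$ of group $h$ and, if $h=t$, to the marked nodes of groups $1,\dots,\delta$. They point to the cells $(f,z[h{\to}v])$, one for each $v\ne u$.

Let $i\ne f$ and $z\in\Omega$. If $(\mB_{i,j}\vy)(z)$ has a tail, then $g(i)\notin\{h,g(j)\}$. This gives the following fact.
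\begin{itemize}
\item[($*$)] The value $(\mB_{i,j}\vy)(z)$ involves $\vy$ only at layers $\tilde z\in\Omega$ with $\tilde z_{g(j)}=z_{g(j)}$. For such layers, $(j,\tilde z)$ is outgoing exactly when $(j,z)$ is, and with the same value of $v$.
\end{itemize}

\emph{Step 1: cells that are not outgoing.} Let $z\in\Omega$, and let $(j,z)$ not be outgoing. For $i\ne f$, the vector $\vx_i$ vanishes on $\Omega$, so ($*$) and \eqref{eq:A} give $(\mB_{i,j}\vy_{i,j})(z)=\mathbf 0$. If $j\ne f$ and $(j,z)$ is loaded, then $h\notin\{t,g(j)\}$, so $(\mD_j\vx_j)(z)=\mathbf 0$ as well. Hence $\vp_j(z)=(\mB_{f,j}\vy_{f,j})(z)$ for $j\ne f$, and $\vp_f(z)$ is a linear function of $\vx_f$ alone.

\emph{Step 2: the data of the failed node.} In Step 1, let $j\ne f$. Then $g(j)\ne h$, so $(\mB_{f,j}\vy_{f,j})(z)$ has a tail. Since $\vp_j(z)=\mathbf 0$ and $\vb_{(h,1)},\dots,\vb_{(h,r)}$ are independent, we obtain
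\[
(\mA_j\vx_f)(z[h{\to}v])=0\qquad\text{for all }v\in[r].
\]

If $h<t$, this shows that $\mA_j\vx_f=\mathbf 0$ for the $k$ nodes outside group $h$. Part (A) of the proof of Lemma~\ref{le:mds} then gives $\vx_f=\mathbf 0$.

If $h=t$, it shows that in every layer $z$, we have $(\mA_j\vx_f)(z)=0$ for all nodes $j$ outside group $t$ other than the marked nodes of groups $1,\dots,\delta$. There are $r(t-1)-\delta=k$ such cells in each layer. Each is plain or is paired with another such cell. By \eqref{eq:pair}, $\va_j^\Tr\vx_f(z)=0$ for these $k$ nodes, and again $\vx_f=\mathbf 0$.

Step 1 now also gives $\vp_f(z)=\mathbf 0$ for $z\in\Omega$.

\emph{Step 3: the remaining parities.} Every layer outside $\Omega$ has the form $z'=z[h{\to}v]$ with $z\in\Omega$ and $v\ne u$. Let $(j,z)$ be the outgoing cell that points to $(f,z')$. We claim that $\vp_j(z)=\eta\,\vp_f(z')$. This gives $\vp_f(z')=\mathbf 0$ and finishes the proof.

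For $\tilde z$ as in ($*$), the cell $(j,\tilde z)$ points to $(f,\tilde z[h{\to}v])$, which is plain or points back. All data vanish on $\Omega$, so \eqref{eq:A} gives
\begin{equation}\label{eq:match}
\vy_{i,j}(\tilde z)=\eta\,\va_f^\Tr\vx_i(\tilde z[h{\to}v])=\eta\,\vy_{i,f}(\tilde z[h{\to}v]).
\end{equation}
Since $\vx_f=\mathbf 0$, only the nodes $i\ne f$ contribute to the claim. For such $i$, the tail of $(\mB_{i,f}\vy_{i,f})(z')$ is present exactly when $i$ is marked in $z$. The tail of $(\mB_{i,j}\vy_{i,j})(z)$ is present exactly when, in addition, $g(i)\ne g(j)$. Whenever both tails are present or both are absent, \eqref{eq:match} gives
\[
(\mB_{i,j}\vy_{i,j})(z)=\eta\,(\mB_{i,f}\vy_{i,f})(z').
\]

If $(j,z)$ is paired, the marked node of its group is $f$. So this identity holds for all $i\ne f$, and $(\mD_j\vx_j)(z)=\mathbf 0$. If $(j,z)$ is loaded, the only exception is $i=j$, where the left side lacks its tail. By \eqref{eq:D}, the missing amount is exactly $(\mD_j\vx_j)(z)$, because $z'_t\le\delta$ and hence all cells $(f,z'[g(j){\to}v'])$ are plain. In both cases, summing over $i$ in \eqref{eq:layer} proves the claim.
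\end{proof}

{\bf Remark.} Suppose a linear MDS array code has optimal repair from $n-1$ helpers, and the coordinates sent depend only on the failed node, as they do here. Then its node size is at least $\min\{r^{\lceil n/r\rceil},r^{k-1}\}$, whatever its update bandwidth~\cite{bvk}. For $k>\lceil n/r\rceil$, the node size in Theorem~\ref{th:layer} is $n$ times this bound.

\section{Conclusion}\label{sec:con}

We gave an exact criterion for the existence of an irregular array code with prescribed parity sizes and update traffic (cf.~Theorem~\ref{th:cut}). It yields the smallest redundancy of MUB codes for almost all data sizes (cf.~Theorem~\ref{th:sma}), and the smallest update bandwidth of all vertical MDS codes (cf.~Theorems~\ref{th:equal} and~\ref{th:vert}). We also found the least update complexity of MR-MUB codes with $k\mid m$ (cf.~Theorem~\ref{th:uc}). Finally, we showed that minimum redundancy, minimum update bandwidth and optimal repair are compatible for all $n$ and $k$ (cf.~Theorems~\ref{th:ring} and~\ref{th:layer}).

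The following questions are not answered here.
\begin{enumerate}
\item Theorem~\ref{th:cut} expresses both $R_\sma$ and the least $\gamma$ subject to $R=R_{\min}$ as the values of explicit integer programs. Do they have closed forms for every $\vm$?
\item Can the codes of Section~\ref{sec:red} be made explicit over fields of size polynomial in $n$?
\item What is the least node size of an MR-MUB code with optimal repair?
\end{enumerate}

\end{document}
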